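\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\hf}{\widehat f}
\newcommand{\hF}{\widehat F}
\newcommand{\hphi}{\widehat\varphi}
\newcommand{\hmu}{\widehat\mu}

\title{The Log-concave Maximum Likelihood Estimator\\ Self-regularizes on the Line but Not in the Plane}
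\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonparametric maximum likelihood estimator (NPMLE) of a log-concave density is piecewise log-affine, and it chooses the number of pieces without a tuning parameter. Polyanskiy and Wu \cite{PW20} conjectured that this number is at most of the order suggested by the minimax risk: $n^{1/5}$ on the line and $n^{1/3}$ in the plane, for a sample of size $n$.

We prove the conjecture on the line, uniformly over all log-concave densities, and disprove it in the plane. In dimensions $d=2,3$, a Gaussian sample produces at least $n^{d/(d+4)+c}$ pieces for an absolute constant $c>0$, although $O(n^{d/(d+4)})$ pieces suffice for the same accuracy. Moreover, \emph{every} log-concave density in these dimensions produces at least $n^c$ knots. This includes the uniform density on a triangle, which the NPMLE estimates at a nearly parametric rate. The reason is geometric: a large piece with few vertices has corners at which the optimality conditions are overdetermined. Thus an unpenalized estimator can be nearly minimax and statistically adaptive while fitting a model that is too large by a power of $n$.
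\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Maximum likelihood over an infinite-dimensional model often returns a finitely parametrized answer, such as a finite mixture, a step function or a spline. The size of the answer is decided by the data. For Gaussian mixtures on the line with a subgaussian mixing distribution, Polyanskiy and Wu \cite{PW20} showed that it is typically $O(\log n)$, which is also what accurate approximation requires. They named this behavior \emph{self-regularization}. It has since been established for multivariate Gaussian mixtures with means in a cube by Han, Shen and Wu \cite{HSW26}, and for a randomly reweighted likelihood by Jiang \cite{Jia26}. One would like to know whether it is a general principle: does a statistically efficient NPMLE always fit a model of about the right size? We study this question for the log-concave NPMLE.

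Let $X_1,\dots,X_n$ be independent with a log-concave density $f_0=e^{\varphi_0}$ on $\R^d$, where $n\ge d+1$. The estimator is
\begin{equation}\label{eq:npmle}
\hf=e^{\hphi}=\arg\max_{f}\ \frac1n\sum_{i=1}^n\log f(X_i),
\end{equation}
the maximum being over upper semicontinuous log-concave densities. Almost surely it exists and is unique, it is supported on the convex hull of the sample, and $\hphi$ is piecewise affine there \cite{PWM07,DR09,CSS10}. The maximal $d$-dimensional polytopes on which $\hphi$ is affine are its \emph{pieces}. They form a polyhedral subdivision whose vertices, the \emph{knots}, are data points. We write $N_n$ for the number of pieces, $V_n$ for the number of knots, and $B_n$ for the number of facets of the convex hull.

The risk of $\hf$ is well understood. With $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$, Kim and Samworth \cite{KS16} proved
\begin{equation}\label{eq:rates}
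\sup_{f_0}\E H^2(\hf,f_0)\lesssim
\begin{cases}
n^{-4/5},&d=1,\\ n^{-2/3}\log n,&d=2,\\ n^{-1/2}\log n,&d=3,
\end{cases}
\end{equation}
and these rates are minimax up to the logarithms; see also \cite{DW16}. In the same three dimensions the estimator is adaptive. Its risk is $1/n$ up to logarithms when $f_0$ has boundedly many log-affine pieces with boundedly many facets \cite{KGS18,FGKS21}. For $d=3$ it satisfies, for some constant $\kappa\geq1$,
\begin{equation}\label{eq:smooth}
H^2(\hf,f_0)=O_P\big(n^{-4/(d+4)}\log^\kappa n\big)
\end{equation}
whenever $f_0$ is sufficiently smooth, for instance Gaussian \cite{FGKS21}. For $d=2$, \eqref{eq:smooth} always holds by \eqref{eq:rates}.

Much less is known about $N_n$. For weighted samples every regular subdivision can occur \cite{RSU19}. On the line, the gap between knots around a point of positive curvature is $O_P(n^{-1/5})$ \cite{BRW09}, which does not limit how many knots there are. Reading $n$ times the minimax risk as an effective dimension, Polyanskiy and Wu \cite[Section 5.6]{PW20} conjectured that typically
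\begin{equation}\label{eq:conj}
N_n=O(n^{1/5})\quad(d=1),\qquad N_n=O\big(n^{(d-1)/(d+1)}\big)\quad(d\ge2).
\end{equation}
Our main result shows that the link between risk and model size breaks down already for $d=2$.

\begin{theorem}[Dimensions two and three]\label{thm:multi}
There is an absolute constant $c>0$ such that the following holds for $d\in\{2,3\}$.
\begin{enumerate}
\item[(a)] With probability tending to one, uniformly over all log-concave $f_0$,
\[
V_n\ge n^c\qquad\text{and}\qquad N_n+B_n\ge n^c.
\]
\item[(b)] Suppose that $\varphi_0$ is $C^2$ with negative definite Hessian on some nonempty open set. If $d=3$, suppose also that \eqref{eq:smooth} holds. Then, with probability tending to one,
\[
\min\{N_n,V_n\}\ge n^{\frac{d}{d+4}+c}.
\]
\end{enumerate}
In particular, a Gaussian sample in the plane gives $N_n\ge n^{1/3+c}$, so \eqref{eq:conj} is false for $d=2$.
\end{theorem}

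On the line the conjecture is true, without smoothness assumptions or logarithmic factors.

\begin{theorem}[Dimension one]\label{thm:uni}
There is an absolute constant $C$ such that, for every log-concave $f_0$ on $\R$ and every $n\ge2$,
\[
\E N_n\le Cn^{1/5}.
\]
If the support of $f_0$ is a union of $k$ intervals on each of which $\varphi_0$ is affine, then also $\E N_n\le Ck\log^2n$.
\end{theorem}

\begin{remark}[The right model size]
A Gaussian density can be approximated within squared Hellinger distance $O(k^{-4/d})$ by a log-concave density with $k$ pieces. Hence $O(n^{d/(d+4)})$ pieces achieve the accuracy \eqref{eq:smooth}, and Theorem~\ref{thm:multi}(b) exhibits a polynomial excess. On the line, if $\varphi_0''$ is continuous and negative on some interval, every density with $k$ pieces has error $\Omega(k^{-4})$. So \eqref{eq:rates} shows that the order $n^{1/5}$ in Theorem~\ref{thm:uni} cannot be lowered.
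\end{remark}

\begin{remark}[Statistical and structural adaptation]
Let $f_0$ be uniform on a simplex, so that the truth has one piece. For $d\le3$ the risk is $1/n$ up to logarithms. For $d=1$ the fit has $O_P(\log^2n)$ pieces. For $d=2,3$ we have $B_n=O_P(\log^{d-1}n)$ \cite{Dwy88}, so Theorem~\ref{thm:multi}(a) gives polynomially many pieces. By contrast, the constrained NPMLE of a finite Gaussian mixture has $O_P(1)$ atoms in every dimension \cite{HSW26}.
\end{remark}

\begin{remark}[What is not proved]
Our constant $c$ is small, and we do not determine the true exponent. For $d=3$ we show an excess over the effective dimension of the density at hand, but not over the worst-case order $n^{1/2}$ in \eqref{eq:conj}. We make no claim for $d\ge4$.
\end{remark}

The proof of Theorem~\ref{thm:multi} examines one piece at a time. Optimality requires that every cap of a piece contain, in a weighted sense, at least as much empirical mass as fitted mass. Near a corner that persists over $L$ dyadic scales, this imposes about $L^2$ nearly independent conditions, whereas the relevant caps can be located with $O(L)$ bits. We show that a polytope with few vertices has a nested sequence of such corners occupying a fixed fraction of all scales. A union bound then rules it out. Counting caps at all scales goes back to B\'ar\'any and Larman \cite{BL88}. The quadratic count is related to the squared logarithm in the lower tail of the maximum of a Brownian sheet \cite{CKS00}.

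Theorem~\ref{thm:uni} is proved by integration by parts. The idea comes from Meyer and Woodroofe \cite{MW00}, who used Stein's identity to study the degrees of freedom of shape-restricted regression with Gaussian errors. In density estimation one has to move the observations, and with them the knots. The terms created by the moving knots turn out to have a favorable sign.

Section~\ref{sec:kkt} gives the optimality conditions. Section~\ref{sec:poisson} proves the geometric result for a Poisson process, and Section~\ref{sec:multi} transfers it to the NPMLE. Section~\ref{sec:uni} treats the line. Section~\ref{sec:discuss} lists open problems.

We write $\mu_n,\hmu,\mu_0$ for the empirical, fitted and true distributions, $|A|$ for the volume of a set $A$, and $\B$ for the closed unit ball. The letters $c,C$ denote positive constants that may change from line to line and are absolute unless stated otherwise. The notation $a\lesssim b$ means $a\le Cb$.

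\section{Optimality condition}\label{sec:kkt}

The function $\hphi$ maximizes
\[
\Phi(\varphi)=\frac1n\sum_{i=1}^n\varphi(X_i)-\int e^\varphi
\]
over all upper semicontinuous concave $\varphi$ \cite{DR09,CSS10}. A \emph{hinge} of a polytope $P$ is a function $u=\ell_+\one_P$, where $\ell$ is affine and $\ell_+=\max\{\ell,0\}$.

\begin{lemma}\label{lem:hinge}
For every piece $P$ and every hinge $u$ of $P$,
\begin{equation}\label{eq:hinge}
\sum_{i=1}^nu(X_i)\ge n\int u\hf .
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the affine function that agrees with $\hphi$ on $P$. For $t>0$ put $\varphi_t=\min\{\hphi,A-t\ell\}$. This function is concave, is at most $\hphi$, and equals $\hphi-tu$ on $P$. At data points outside $P$ we have $A>\hphi$, so $\varphi_t=\hphi$ at these points for small $t$. Therefore
\[
0\ge\Phi(\varphi_t)-\Phi(\hphi)\ge-\frac tn\sum_iu(X_i)+\int_P(1-e^{-tu})\hf .
\]
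Divide by $t$ and let $t\downarrow0$.
\end{proof}

\begin{example}[A corner]
This heuristic guides Section~\ref{sec:poisson}. Suppose that a piece is the unit square, that it contains $m$ observations, and that $\hf\approx f_0$ on it. The hinges $(1-2^ix_1-2^jx_2)_+$ with $i+j\le\frac12\log_2m$ give order $\log^2m$ weakly correlated statistics. Each satisfies \eqref{eq:hinge} with probability about $1/2$, so all do with probability about $e^{-c\log^2m}$. At the relevant resolution there are only $e^{O(\log m)}$ quadrilaterals to choose from. An endpoint of an interval carries only $O(\log m)$ such statistics, so this obstruction is absent on the line.
\end{example}

For $d=1$ we use the full set of conditions. Let $t_0<\dots<t_N$ be the knots, with $N=N_n$. Let $\cS$ be the space of continuous functions on $[t_0,t_N]$ that are affine on each piece. Write $F_n,\hF,F_0$ for the three distribution functions. By \cite[Section 2]{DR09},
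\begin{equation}\label{eq:kkt1}
\int u\,d\mu_n=\int u\,d\hmu\quad(u\in\cS),\qquad
s_j:=n\big(\hF(t_j)-F_n(t_j-)\big)\in[0,1],
\end{equation}
and $\int u\,d\mu_n\le\int u\,d\hmu$ for concave $u$. Taking $u=\hphi$ and $u=\varphi_0$ gives
\begin{equation}\label{eq:lrH}
\frac1n\sum_i\log\frac{\hf}{f_0}(X_i)\ge\int\hf\log\frac{\hf}{f_0}\ge H^2(\hf,f_0).
\end{equation}

\section{Polytopes in Poisson noise}\label{sec:poisson}

In this section $d\in\{2,3\}$, and polytopes are convex and $d$-dimensional. A \emph{cap} of $P$ is a set $D=P\cap\{\ell\ge0\}$, where the hyperplane $\{\ell=0\}$ meets the interior of $P$. Its \emph{base} is $D^\flat=P\cap\{\ell=0\}$. Every cap contains a vertex of $P$. By convexity, a cap of $D$ that does not meet $D^\flat$ is also a cap of $P$.

Let $\Xi$ be a Poisson process of unit intensity on $\R^d$, and write $\Xi(u)=\sum_{x\in\Xi}u(x)$.

\begin{theorem}\label{thm:poisson}
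For each $b\ge1$ there is $\gamma>0$ such that, for all sufficiently large $m$, the following holds with probability at least $1-m^{-b}$. Let $P$ be any polytope, and let $D\subset m^b\B$ be a cap of $P$ with $|D|=m$. If
\begin{equation}\label{eq:stable}
\Xi(u)\ge\Big(1-\frac1m\Big)\int u\qquad\text{for every hinge $u$ of $P$ supported in $D$},
\end{equation}
then $D$ contains more than $m^\gamma$ vertices of $P$.
\end{theorem}

We state three lemmas, deduce the theorem, and then prove the lemmas. We first record two facts about a convex body $K$ inside an ellipsoid $E$ with $|K|\ge|E|/\rho$, where $\rho\ge2$. Call an ellipsoid $F\supset K$ an \emph{envelope} of $K$ if $|F|\le(4d)^d|K|$.
\begin{enumerate}
\item[(F1)] $K$ contains a translate of $(c/\rho)E$.
\item[(F2)] There is a list of at most $\rho^C$ ellipsoids, depending only on $E$ and $\rho$, that contains an envelope of every such $K$.
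\end{enumerate}
To see these, take $E=\B$. John's theorem gives $x+T\B\subset K\subset x+dT\B$ for some point $x$ and matrix $T$. Here $\|T\|\le1$ and $|\det T|\ge c/\rho$, so $\|T^{-1}\|\le C\rho$. This proves (F1). Rounding $x,T$ to $x',T'$ on a grid of sufficiently small mesh $c/\rho$ gives the envelope $x'+2dT'\B$, which proves (F2).

The first lemma says that a cap is either easy to describe or contains many disjoint caps. Given a cap $D$, use affine coordinates in which its maximal inscribed ellipsoid is $\B$. We call this \emph{John position}; in it $\B\subset D\subset d\B$. Let $q_D(\epsilon)$ be the least cardinality of a set $S\subset D$ such that $\conv(D^\flat\cup S)$ is within Hausdorff distance $\epsilon$ of $D$.

\begin{lemma}\label{lem:branch}
If $0<\epsilon\le c$, a cap $D$ of $P$ contains $q_D(\epsilon)$ pairwise disjoint caps of $P$, each of volume at least $\epsilon^{4d}|D|$.
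\end{lemma}

We call $D$ \emph{$\epsilon_0$-conical} if
\begin{equation}\label{eq:conical}
q_D(\epsilon)\le(\epsilon_0/\epsilon)^{1/2}\qquad\text{for all }0<\epsilon\le\epsilon_0 .
\end{equation}
Such a cap is within $\epsilon_0$ of a pyramid over its base, and its finer structure is limited at every scale.

Next we define a class of test functions, which depends on an absolute constant $C_1$ supplied by Lemma~\ref{lem:grid}. Let $\cU$ consist of the functions $u=\ell\one_K$ with the following properties:
\begin{itemize}
\item $K\subset\B$ is a convex body, $\ell$ is affine, $0\le\ell\le1$ on $K$, and $\int u\ge1/C_1$;
\item for each $\epsilon\in(0,1)$, $K$ is within Hausdorff distance $\epsilon$ of the convex hull of at most $C_1\epsilon^{-1/2}$ points.
\end{itemize}
For an ellipsoid $E$, let $\cU(E)$ be the image of $\cU$ under an affine map taking $\B$ to $E$. Put
\[
Z_E=\sup_{u\in\cU(E)}\frac{\Xi(u)-\int u}{\sqrt{|E|}},\qquad
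\omega(E,E')=\frac{|E\cap E'|}{\sqrt{|E|\,|E'|}} .
\]
The second lemma finds $L^2$ nearly orthogonal tests in a conical cap, at a cost of only $O(L)$ bits.

\begin{lemma}\label{lem:grid}
There are absolute constants $C_1,C_2\ge1$ with the following property. For every integer $L\ge1$ and every ellipsoid $F$, there is a list of at most $e^{C_2L}$ arrays of ellipsoids $(E_{ij})_{1\le i,j\le L}$. Each array satisfies
\begin{equation}\label{eq:array}
e^{-C_2L}|F|\le|E_{ij}|\le C_2|F|,\qquad\sum_{i',j'}\omega(E_{ij},E_{i'j'})\le C_2\qquad\text{for all }i,j.
\end{equation}
Moreover, let $\epsilon_0=c\,16^{-L}$ with $c$ a sufficiently small absolute constant. If $F$ is an envelope of an $\epsilon_0$-conical cap $D$ of a polytope $P$, then for some array in the list, every class $\cU(E_{ij})$ contains a hinge of $P$ supported in $D$.
\end{lemma}

The third lemma says that many nearly orthogonal tests are unlikely to be passed simultaneously.

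\begin{lemma}\label{lem:prob}
For each $C_3\geq1$ there is $c_3>0$ such that the following holds for all large $M$. If ellipsoids $E_1,\dots,E_M$ have volumes at least $M^2$ and $\sum_{i,j}\omega(E_i,E_j)\le C_3M$, then
\[
\PP\Big[\min_iZ_{E_i}\ge-\tfrac12\Big]\le e^{-c_3M}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $L$ be an integer, to be chosen in terms of $b$. Take $\epsilon_0$ from Lemma~\ref{lem:grid}, small enough for Lemma~\ref{lem:branch} to apply. Set
\[
A=4d\big(2+\log_2(1/\epsilon_0)\big),\qquad\gamma=\frac1{4A},\qquad J=\Big\lfloor\frac{\log m}{8C_2L}\Big\rfloor .
\]
In this proof the constants $c,C$ do not depend on $L$.

\emph{Step 1: a chain of conical caps.} Suppose that $D\subset m^b\B$ has volume $m$ and contains at most $m^\gamma$ vertices of $P$. Starting from $D$, we repeatedly replace the current cap $D'$ by a smaller cap of $P$, as follows.

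If $D'$ is $\epsilon_0$-conical, we record it. We then translate its cutting hyperplane until the volume has dropped by the factor $e^{2C_2L}$.

Otherwise there is $\epsilon\le\epsilon_0$ with $q:=q_{D'}(\epsilon)>(\epsilon_0/\epsilon)^{1/2}$. Then $q\ge2$ and $\epsilon^{4d}\ge(\epsilon_0/q^2)^{4d}\ge q^{-A}$. Among the $q$ caps given by Lemma~\ref{lem:branch}, we pass to one containing the fewest vertices of $P$. The number of vertices drops by a factor of at least $q$, and the volume by a factor of at most $q^A$.

Every cap contains a vertex. Hence there are finitely many steps of the second kind, and together they reduce the volume by a factor of at most $m^{\gamma A}=m^{1/4}$. We stop after recording $J$ caps $D_1\supset\dots\supset D_J$. They satisfy
\begin{equation}\label{eq:chain}
|D_{t+1}|\le e^{-2C_2L}|D_t|,\qquad e^{-2C_2L}|D_J|\ge m^{1/2}.
\end{equation}

\emph{Step 2: encoding the chain.} Choose envelopes $F_t$ of $D_t$ successively by (F2), starting from the ball $m^b\B$. There are at most $m^{Cb}$ possibilities for $F_1$. For $t\ge2$ let $r_t=\lceil\log(|D_{t-1}|/|D_t|)\rceil$. These positive integers sum to at most $\log m$, so there are at most $m$ possibilities for their sequence. Given $F_{t-1}$ and $r_t$, there are at most $e^{Cr_t}$ possibilities for $F_t$.

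For each $t$, take the array that Lemma~\ref{lem:grid} provides for $F_t$ and $D_t$. This contributes a further factor of at most $e^{C_2LJ}\le m$. Thus the resulting collection of $M=JL^2$ ellipsoids belongs to a deterministic family of at most $m^{Cb}$ collections, whatever $P$ and $D$ are.

By \eqref{eq:array} and \eqref{eq:chain}, all these ellipsoids have volume at least $m^{1/2}$, which exceeds $M^2$ for large $m$. If $E$ is in array $t$ and $E'$ is in array $t'>t$, then
\[
\omega(E,E')\le\sqrt{|E'|/|E|}\le Ce^{-C_2L(t'-t)/2}.
\]
Since $L^2e^{-C_2L/2}$ is bounded, it follows that $\sum_{E'}\omega(E,E')\le C_3$ for each $E$, with $C_3$ absolute. We delete from the family all collections that violate this bound or the volume bound.

\emph{Step 3: the union bound.} Suppose that \eqref{eq:stable} holds. For each $E$ in the collection, $\cU(E)$ contains a hinge $u\le1$ of $P$ supported in $D$. Then $\int u\le m$, so $\Xi(u)-\int u\ge-1$ and $Z_E\ge-m^{-1/4}\ge-\frac12$. By Lemma~\ref{lem:prob}, the probability that some collection in the family has this property is at most
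\[
m^{Cb}e^{-c_3JL^2}\le m^{Cb-cL}
\]
for large $m$. Choose $L$ with $cL\ge(C+1)b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Put $D$ in John position, and set $r=\epsilon/4$ and $\alpha=\epsilon/(2d^2)$. For a unit vector $w$, let $x_w$ maximize $\langle w,x\rangle+\alpha\|x\|^2$ over $D$. With $w'=w+2\alpha x_w$, we have $\|w'\|\le2$ and
\[
\langle w',x-x_w\rangle\le-\alpha\|x-x_w\|^2\qquad(x\in D).
\]
Hence the set $D_w=\{x\in D:\langle w',x-x_w\rangle\ge-\alpha r^2\}$ lies in $x_w+r\B$. It contains the homothetic copy of $D$ with center $x_w$ and ratio $\alpha r^2/(4d)$. This ratio is at least $\epsilon^4$ when $\epsilon$ is small.

Among the points $x_w$ at distance more than $r$ from $D^\flat$, choose a maximal set $S$ with pairwise distances greater than $2r$. The corresponding sets $D_w$ are disjoint and avoid $D^\flat$, so they are caps of $P$. Every $x_w$ is within $2r$ of $D^\flat\cup S$, and $\max_{x\in D}\langle w,x\rangle\le\langle w,x_w\rangle+\alpha d^2$. Thus the support functions of $D$ and $\conv(D^\flat\cup S)$ differ by at most $2r+\alpha d^2=\epsilon$. So $S$ has at least $q_D(\epsilon)$ points.
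\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Given $D$, we construct an array that satisfies \eqref{eq:array} and is one of $C^L$ candidates determined by $F$ and $L$. The list consists of the candidates that satisfy \eqref{eq:array}.

\emph{Step 1: caps of a pyramid.} Put $D$ in John position. By \eqref{eq:conical} there is $v\in D$ such that $\Gamma=\conv(D^\flat\cup\{v\})$ is within $\epsilon_0$ of $D$. In particular, $\Gamma$ contains a ball of radius $1/2$. Move the origin to $v$. Let $\xi$ be the linear functional that equals $1$ on $D^\flat$. Since $d\ge2$, there is also a linear functional $\zeta$ whose range on $D^\flat$ is exactly $[0,1]$. On $\Gamma$ we have $0\le\zeta\le\xi\le1$, so both functionals have norm at most $1$. Define
\[
\xi_{ij}=2^j(2\xi+2^i\zeta),\qquad\Gamma_i=\Gamma\cap\{\xi_{i0}\le1\},\qquad\Gamma_{ij}=\Gamma\cap\{\xi_{ij}\le1\}=2^{-j}\Gamma_i .
\]
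Then $\Gamma_0\supset\frac13\Gamma$ and $\Gamma_i\supset\Gamma_{i+1}\supset\frac12\Gamma_i$. For $1\le i,j\le L$, the set $\Gamma_{ij}$ therefore contains a ball of radius $r=4^{-L}/6$. The ranges of $\xi$ and $\zeta$ on $\Gamma_{ij}$ have lengths
\begin{equation}\label{eq:widths}
2^{-j-1}\qquad\text{and}\qquad 2^{-j}/(2+2^i).
\end{equation}

\emph{Step 2: the corresponding caps of $P$.} Let $D_{ij}=D\cap\{\xi_{ij}\le1\}$. This set contains $\Gamma_{ij}$ and avoids $D^\flat$, so it is a cap of $P$. For $\epsilon\in(0,1]$, \eqref{eq:conical} gives a set $S_\epsilon\subset D$ of at most $1+\epsilon^{-1/2}$ points, including $v$, such that $D^\epsilon=\conv(D^\flat\cup S_\epsilon)$ is within $\epsilon_0\epsilon$ of $D$. We take $S_1=\{v\}$.

Given $x\in D_{ij}$, choose $y\in D^\epsilon$ within $\epsilon_0\epsilon$ of $x$. Since $\|\xi_{ij}\|\le2\cdot4^L$, the point $y/(1+2\cdot4^L\epsilon_0\epsilon)$ lies in $D^\epsilon_{ij}:=D^\epsilon\cap\{\xi_{ij}\le1\}$. By the choice of $\epsilon_0$,
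\begin{equation}\label{eq:approx}
D^\epsilon_{ij}\subset D_{ij}\subset D^\epsilon_{ij}+C4^L\epsilon_0\epsilon\,\B\subset D^\epsilon_{ij}+\tfrac12r\epsilon\,\B .
\end{equation}
In particular, $D_{ij}\subset\Gamma_{ij}+r\B$.

\emph{Step 3: the array.} Starting from $F$, use (F2) to choose envelopes $G_0,\dots,G_L$ of $\Gamma_0,\dots,\Gamma_L$ in turn. Successive volume ratios are bounded, so each step has at most $C$ possibilities. By (F1), $F$ has bounded diameter in our coordinates. So a fixed $c4^{-L}$-net of $F$, taken in the norm defined by $F$, has at most $C^L$ points and contains a point $v'$ with $\|v'\|\le r$. Let $E_{ij}$ be the ellipsoid $v'+2^{-j}(G_i-v')$, enlarged threefold about its center. The array is determined by $v',G_1,\dots,G_L$, so there are at most $C^L$ candidates.

The ellipsoid $2^{-j}G_i$ contains $\Gamma_{ij}$, so its semiaxes are at least $r$. Hence
\[
D_{ij}\subset\Gamma_{ij}+r\B\subset E_{ij},\qquad|\Gamma_{ij}|\le|E_{ij}|\le C|\Gamma_{ij}|.
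\]
This gives the volume bounds in \eqref{eq:array}. By (F1), the widths of $E_{ij}$ with respect to $\xi$ and $\zeta$ agree with \eqref{eq:widths} up to constant factors.

If two ellipsoids $E,E'$ have widths $w,w'$ with respect to a linear functional, then $E\cap E'$ lies in a slab of width $w'$. Thus $|E\cap E'|\le C(w'/w)|E|$ and $\omega(E,E')\le C\sqrt{w'/w}$. Consequently
\[
\omega(E_{ij},E_{i'j'})\le C\,2^{-\frac12\max\{|j-j'|,\ |i+j-i'-j'|\}},
\]
whose sum over $(i',j')$ is bounded.

\emph{Step 4: the hinges.} Let $u$ be the hinge $(1-\xi_{ij})_+\one_P$, scaled to have maximum $1$. It is affine and nonnegative on its support $D_{ij}$, so $\int u\ge|D_{ij}|/(d+1)\ge c|E_{ij}|$.

Map $E_{ij}$ to $\B$. This expands distances by a factor of at most $1/r$, so by \eqref{eq:approx} the image of $D_{ij}$ is within $\epsilon/2$ of the image of $D_{ij}^\epsilon$. The set $D_{ij}^\epsilon$ is the convex hull of a subset of $S_\epsilon$ and the section $D^\epsilon\cap\{\xi_{ij}=1\}$. Since $d\le3$, this section has dimension at most two. A convex subset of a unit disc is within $\epsilon/2$ of a polygon with $C\epsilon^{-1/2}$ vertices. Hence $u\in\cU(E_{ij})$ for an absolute constant $C_1$.
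\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
We first show that, for some absolute $p>0$,
\begin{equation}\label{eq:onetest}
\PP[Z_E\le-1]\ge p\qquad\text{whenever }|E|\ge C.
\end{equation}
Let $\ell\one_K\in\cU$. By (F1), $K$ contains a ball of radius $c$, so the coefficients of $\ell$ are bounded. Round these coefficients, and the points that approximate $K$, to a grid of mesh $\epsilon$. Then $K$ lies between the inner and outer parallel bodies, at distance $C\epsilon$, of the resulting polytope. Their volumes differ by at most $C\epsilon$. So $\cU$ is covered by $\exp(C\epsilon^{-1/2}\log(2/\epsilon))$ brackets of $L^2$ size $C\sqrt\epsilon$, and its bracketing entropy integral is finite.

Now apply the bracketing maximal inequality \cite[Theorem 2.14.2]{vdVW96} conditionally on the number of points in $E$. For a Poisson process of constant intensity $\lambda\le1$ on $E$, this gives
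\[
\E\sup_{u\in\cU(E)}\Big|\Xi(u)-\lambda\int u\Big|\le C\sqrt{|E|}.
\]
Let $\QQ$ be the law of the process on $E$ with $\lambda=1-T/\sqrt{|E|}$. Every $u\in\cU(E)$ has $\int u\ge c|E|$. By Markov's inequality, $\QQ[Z_E\le-1]\ge\frac12$ for a large absolute constant $T$. Since $\E(d\QQ/d\PP)^2=e^{T^2}$, the Cauchy--Schwarz inequality gives \eqref{eq:onetest} with $p=e^{-T^2}/4$.

Let $Y=\sum_i\min\{1,(-2Z_{E_i}-1)_+\}$. Then $\E Y\ge pM$, while $Y=0$ on the event in the lemma. Adding a point $x$ to $\Xi$ changes $Y$ by at most
\[
h(x)=2\sum_i\frac{\one_{E_i}(x)}{\sqrt{|E_i|}},\qquad\text{where}\quad h\le2\quad\text{and}\quad\int h^2\le4C_3M .
\]
A Poisson functional whose add-one differences are bounded in absolute value by $h$, with $h\le\beta$ and $\int h^2\le\sigma^2$, deviates from its mean by more than $t$ in a given direction with probability at most $\exp(-\frac t{2\beta}\log(1+\beta t/\sigma^2))$ \cite[Proposition 3.1]{Wu00}. Take $t=pM/2$.
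\end{proof}

\section{Consequences for the NPMLE in dimensions two and three}\label{sec:multi}

For a piece $P$ and $t>0$, put $s_P=\max_P\hf$ and $P_t=\{x\in P:\hf(x)\ge e^{-t}s_P\}$. A homothety centered at a maximizer shows that $|P_t|\le(t/\delta)^d|P_\delta|$ for $t\ge\delta$. Hence
\begin{equation}\label{eq:top}
\hmu(P)=s_P\int_0^\infty e^{-t}|P_t|\,dt\le C\delta^{-d}s_P|P_\delta|\qquad(0<\delta\le1).
\end{equation}

\begin{proposition}\label{prop:piece}
Let $d\in\{2,3\}$. There is an absolute $c_0>0$ such that, with probability tending to one uniformly in $f_0$, every piece $P$ satisfying
\begin{equation}\label{eq:goodpiece}
\hmu(P)\ge n^{-9/10}\qquad\text{and}\qquad f_0\le(1+n^{-1/10})\hf\ \text{ on }P_1
\end{equation}
has at least $n^{c_0}$ vertices and at least $n^{c_0}$ facets.
\end{proposition}

\begin{proof}
By affine equivariance, assume that $f_0$ has mean zero and identity covariance. Then $f_0\le C$, and with probability tending to one the sample lies in $n\B$. The set $\{\hf\ge e^{-C}\sup\hf\}$ has fitted mass at least $1/2$ and volume at most $e^C/\sup\hf$. So \eqref{eq:rates} implies that $\sup\hf\le C$ with probability tending to one.

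We couple the sample to homogeneous Poisson processes. Take a Poisson process of unit intensity on $\R^d\times(0,\infty)$, and order its points $(x,t)$ with $f_0(x)>0$ by the value of $t/f_0(x)$. The first $n$ locations are independent with density $f_0$, and we use them as the sample. With probability tending to one, these $n$ points satisfy $t\le(1+n^{-1/3})nf_0(x)$. Let $\Xi_\lambda$ consist of the locations of all points with $t\le\lambda$. It is a Poisson process of intensity $\lambda$.

Put $m=n^{1/200}$ and $b=600$. For each $\lambda\in[n^{-4},n^2]$ that is an integer power of $1+1/n$, apply Theorem~\ref{thm:poisson} to $\lambda^{1/d}\Xi_\lambda$. There are $O(n\log n)$ such values and $m^{-b}=n^{-3}$. So the conclusion holds for all of them with probability tending to one.

Suppose that all these events occur and that $P$ satisfies \eqref{eq:goodpiece}. Let $\lambda$ be the least power of $1+1/n$ exceeding $(1+n^{-1/3})(1+n^{-1/10})ns_P$. Since $n^{-9/10}/|n\B|\le s_P\le C$, it lies in the range above. Every observation in $P_1$ belongs to $\Xi_\lambda$.

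Let $\delta=n^{-1/100}$. By \eqref{eq:top}, $\lambda|P_\delta|\ge c\delta^dn^{1/10}>m$. So there is a cap $D\subset P_\delta$ of $P$ with $\lambda|D|=m$. For every hinge $u$ of $P$ supported in $D$, Lemma~\ref{lem:hinge} gives
\[
\Xi_\lambda(u)\ge\sum_iu(X_i)\ge e^{-\delta}ns_P\int u\ge\Big(1-\frac1m\Big)\lambda\int u .
\]
Also $\lambda^{1/d}D\subset n^2\B\subset m^b\B$. By Theorem~\ref{thm:poisson}, $P$ has more than $m^\gamma$ vertices. In dimension at most three, a polytope has at least half as many facets as vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We use two properties of a polyhedral subdivision. First, a piece is determined by any $d+1$ affinely independent vertices, so $k$ pieces involve at least $k^{1/(d+1)}$ knots. Second, each facet of a piece is either shared with another piece or contained in a facet of the convex hull, and distinct facets give distinct pieces or hull facets.

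(a) The claim is immediate if $N_n>n^{1/8}$. Otherwise some piece $P$ has $\hmu(P)\ge n^{-1/8}$. By \eqref{eq:rates}, we may assume $H^2(\hf,f_0)\le n^{-3/8}$. The function $g=\varphi_0-\hphi$ is concave on $P_1$, and \eqref{eq:top} gives
\[
\frac1{|P_1|}\int_{P_1}(e^{g/2}-1)^2\le\frac{e\,H^2(\hf,f_0)}{s_P|P_1|}\le Cn^{-1/4}.
\]
So $|g|\le\eta:=n^{-1/9}$ on all but a fraction $o(1)$ of $P_1$. Suppose that $g(x)>3\eta$ for some $x\in P_1$. Then $g>\eta$ at the midpoint of $x$ and any point where $|g|\le\eta$. These midpoints fill a fraction $2^{-d}-o(1)$ of $P_1$, a contradiction. Hence $g\le3\eta$ on $P_1$, and $P$ satisfies \eqref{eq:goodpiece} for large $n$. Proposition~\ref{prop:piece} now gives (a).

(b) Here multiplicative constants may depend on $f_0$, but exponents do not. Let $h=n^{-1/(d+4)}\log^\kappa n$. By \eqref{eq:smooth}, there are numbers $\epsilon_n\to0$ such that $H^2(\hf,f_0)\le\epsilon_nh^4$ with probability tending to one. In a fixed compact cube on which the Hessian of $\varphi_0$ is negative definite, place at least $ch^{-d}$ disjoint open cubes of side $h$. At least half of them satisfy
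\[
\int_Q\Big(\sqrt{\hf}-\sqrt{f_0}\Big)^2\le C\epsilon_nh^{d+4}.
\]
Fix such a cube $Q$, and write $\theta Q$ for the concentric cube of side $\theta h$.

Subtract from $\hphi$ and $\varphi_0$ the tangent plane of $\varphi_0$ at the center of $Q$, divide by $h^2$, and rescale $Q$ to the unit cube. The second function becomes a quadratic form with bounded coefficients, plus $o(1)$. The first is concave, and their difference tends to zero in measure. For concave functions with a finite limit, convergence in measure implies uniform convergence on compact subsets of the interior. Applying this along arbitrary subsequences and choices of $Q$ gives
\begin{equation}\label{eq:sup}
\sup_{\frac34Q}|\hphi-\varphi_0|=o(h^2),
\end{equation}
uniformly over these cubes. In particular, $\frac34Q$ lies in the convex hull of the sample.

By \eqref{eq:sup} and the strong concavity of $\varphi_0$, the function $\hphi$ is not affine on any segment of length $h/20$ in $\frac34Q$. So a piece containing a point of $\frac12Q$ lies within distance $h/20$ of that point. Thus the pieces meeting $\frac14Q$ lie in $\frac12Q$, and their neighbors lie in $Q$.

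Either more than $n^{1/4}$ pieces meet $\frac14Q$, or one of them has fitted mass at least $ch^dn^{-1/4}\ge n^{-9/10}$. In the latter case it satisfies \eqref{eq:goodpiece} by \eqref{eq:sup}, so it has at least $n^{c_0}$ vertices and $n^{c_0}$ neighbors. In both cases $Q$ contains at least $n^{c_1}$ pieces and $n^{c_1}$ knots, where $c_1=\min\{c_0,1/16\}$. Summing over the cubes gives
\[
\min\{N_n,V_n\}\ge ch^{-d}n^{c_1}\ge n^{d/(d+4)+c_1/2}
\]
for large $n$.
\end{proof}

\section{Self-regularization on the line}\label{sec:uni}

Let $d=1$. By affine equivariance, assume that $f_0$ has mean zero and variance one. We bound the number of pieces in terms of the likelihood ratio
\[
R_n=\sum_{i=1}^n\psi(X_i),\qquad\psi=\log\frac{\hf+f_0}{2f_0}\ge-\log2 .
\]
By \eqref{eq:lrH} and the concavity of the logarithm, $2R_n\ge nH^2(\hf,f_0)$.

\begin{proposition}\label{prop:stein}
If $n\ge4$, $\Lambda\ge\log n$ and $\PP[R_n>\Lambda]\le n^{-8}$, then $\E N_n\le C\Lambda$.
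\end{proposition}

We collect some facts used below. Put $U_i=F_0(X_i)$ and $\bar u=\min\{u,1-u\}$. The function $I(u)=f_0(F_0^{-1}(u))$ is positive and concave on $(0,1)$ \cite{Bob96}. With our normalization,
\begin{equation}\label{eq:profile}
c\bar u\le I(u)\le1,\qquad|(\log I)'(u)|\le1/\bar u .
\end{equation}
A log-concave density on the line has entropy at most one minus the logarithm of its supremum. So \eqref{eq:kkt1} gives $\int\hphi\,d\mu_n\ge\max\hphi-1$, and hence $\hphi(X_i)\ge\max\hphi-n$ for all $i$. Concavity and $\int\hf=1$ then yield
\begin{equation}\label{eq:crude}
\sup\hf\le\frac{2n}{t_N-t_0},\qquad\text{where }\ \PP[t_N-t_0<t]\le(2t)^3\ \text{ for }n\ge4 .
\end{equation}
Finally, the relative Vapnik--Chervonenkis inequalities \cite[Theorem 5.1]{BBL05} show that, with probability at least $1-n^{-9}$, every union $A$ of at most $2k$ intervals satisfies
\begin{equation}\label{eq:vc}
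|\mu_n(A)-\mu_0(A)|\le\sqrt{\tau_k\mu_0(A)}+\tau_k,\qquad\tau_k=\frac{Ck\log n}n .
\end{equation}

The key quantity is the response of the fit to moving one observation. Regard $W_i=\hF(X_i)$ as a function of $X_i$, with the other observations fixed, and define
\[
\Delta_i=\hf(X_i)-\frac{dW_i}{dX_i}.
\]
The next lemma is proved at the end of the section.

\begin{lemma}\label{lem:response}
For almost every choice of the other observations, $W_i$ is continuous, and it is $C^1$ and monotone between finitely many exceptional points. Almost surely $\Delta_i\ge0$ for all $i$. Moreover, if $0<j<N$ and $\hf$ varies by a factor of at most $\rho$ on $[t_{j-1},t_{j+1}]$, then
\[
\sum_{i:\,X_i\in[t_{j-1},t_{j+1}]}\frac{\Delta_i}{\hf(X_i)}\ge c(\rho)>0 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:stein}]
Let $\tau=4\tau_1$ and $a=C_0\Lambda/n$, where $C_0$ is a large absolute constant; in particular $a\ge\tau$. We may assume $a<1/8$, since $N_n\le n$. Choose a $C^1$ function $\chi:[0,1]\to[0,1]$ with $\chi=0$ for $\bar u\le a$, $\chi=1$ for $\bar u\ge2a$, and $|\chi'|\le2/a$. Write $g=\hphi-\varphi_0$.

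The derivative of $\chi(U_i)(W_i-U_i)$ with respect to $U_i$ integrates to zero over $(0,1)$. Summing over $i$ gives
\begin{equation}\label{eq:stein}
\E\sum_i\chi(U_i)\frac{\Delta_i}{f_0(X_i)}=\E T,\qquad
T=\sum_i\Big[\chi(U_i)\big(e^{g(X_i)}-1\big)+\chi'(U_i)(W_i-U_i)\Big].
\end{equation}
The terms on the left are nonnegative. By \eqref{eq:profile} and \eqref{eq:crude}, $|T|\lesssim n^2(1+\sup\hf)$ and $\E T^2\lesssim n^6$. This justifies taking expectations.

Let $\cG$ be the event that $R_n\le\Lambda$ and \eqref{eq:vc} holds with $k=1$. Then $\PP[\cG^c]\le2n^{-8}$, so $\E|T|\one_{\cG^c}\lesssim1$. On $\cG$ we have $H^2(\hf,f_0)\le2a/C_0$, and $\mu_n(A)\le2\mu_0(A)$ for every interval with $\mu_0(A)\ge\tau$. In particular, at most $8na$ observations have $\bar U_i\le2a$. The rest of the argument takes place on $\cG$.

\emph{Step 1: regularity of the fit.} Regarding $g$ as a function of $u=F_0(x)$, we claim that
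\begin{equation}\label{eq:lip}
|g|\le C,\qquad|dg/du|\le C/\bar u\qquad\text{for }\bar u\ge a .
\end{equation}
Let $A=F_0^{-1}([u-\bar u/2,u+\bar u/2])$. By \eqref{eq:profile}, $f_0$ varies by a bounded factor on $A$, and $x=F_0^{-1}(u)$ is at distance at least $c|A|$ from both ends of $A$. Also
\[
\int_A(e^{g/2}-1)^2f_0\le2\mu_0(A)/C_0.
\]
If $C_0$ is large, then $|g|\le1$ at four points of $A$, two on each side of $x$, with mutual distances at least $c|A|$. Concavity of $\hphi$ gives $|g(x)|\le C$ and $|\hphi'(x\pm)|\le C/|A|$. Together with \eqref{eq:profile}, this proves \eqref{eq:lip}.

\emph{Step 2: $T\lesssim\Lambda$.} Where $\chi'(U_i)\ne0$, the Hellinger bound gives $|W_i-U_i|\lesssim a$. So the terms involving $\chi'$ contribute $O(na)$. By \eqref{eq:lip}, $e^g-1\le2\psi+Cg^2$ on the support of $\chi$. Since $\psi\ge-\log2$,
\[
\sum_i\chi(U_i)\psi(X_i)\le R_n+8na\lesssim\Lambda.
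\]
It remains to bound the sum of $g^2$. Divide $[a,1-a]$ into intervals of length between $\tau$ and $2\tau$. Each contains at most $4n\tau$ of the $U_i$, and $g$ oscillates on it by $O(\tau/\bar u)$. Therefore
\[
\sum_i\chi(U_i)g(X_i)^2\lesssim n\int_a^{1-a}\Big(g^2+\frac{\tau^2}{\bar u^2}\Big)du\lesssim nH^2(\hf,f_0)+\frac{n\tau^2}a\lesssim\Lambda .
\]

\emph{Step 3: counting knots.} Cut $[2a,1-2a]$ at the points $2^{-l}$ and $1-2^{-l}$, $l\geq1$, into $O(\log n)$ blocks. On each block $\chi=1$, and $f_0$ and $\hf$ are both within a bounded factor of one constant. For all but $8na+O(\log n)$ knots $t_j$, the interval $F_0([t_{j-1},t_{j+1}])$ lies in one block. Each observation belongs to at most three intervals $[t_{j-1},t_{j+1}]$. By Lemma~\ref{lem:response},
\[
N_n\lesssim\Lambda+\sum_i\chi(U_i)\frac{\Delta_i}{f_0(X_i)}\qquad\text{on }\cG .
\]
Take expectations, and use \eqref{eq:stein}, Step 2, and $N_n\le n$ on $\cG^c$.
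\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uni}]
We may assume that $n$ exceeds an absolute constant. It suffices to verify the hypothesis of Proposition~\ref{prop:stein} with $\Lambda=Cn^{1/5}$ and with $\Lambda=Ck\log^2n$.

For the first, let $\mathcal F$ be the class of log-concave densities within a small absolute Hellinger distance of $f_0$. Their means and variances are uniformly close to $0$ and $1$, because the standardized log-concave densities form a compact set and convergence of log-concave densities implies convergence of moments \cite{CS10}. By \cite[Theorem 4]{KS16}, the Hellinger bracketing entropy of $\mathcal F$ is at most $C\epsilon^{-1/2}$. The same bound holds for $\{(f+f_0)/2:f\in\mathcal F\}$. For a class containing $f_0$ with this entropy, the supremum of the log-likelihood ratio exceeds $Cn^{1/5}$ with probability at most $Ce^{-cn^{1/5}}$ \cite[Corollary 7.5]{vdG00}.

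It remains to check that $\hf\in\mathcal F$. By \cite[Theorem 2]{BS21}, $H(\hf,f_0)\le C(\int|F_n-F_0|)^{1/4}$. Since $f_0$ has uniformly exponential tails, the $L^p$ norm of $\int|F_n-F_0|$ is at most $C_pn^{-1/2}$ for each fixed $p$. So $\hf\in\mathcal F$ with probability at least $1-n^{-9}$.

For the second, $\hf/f_0$ is log-concave on each of the $k$ intervals. So the sets $\{\psi>t\}$ and $\{\psi<-t\}$, within the support of $f_0$, are unions of at most $2k$ intervals. By \eqref{eq:profile} and \eqref{eq:crude}, $\max_i\psi(X_i)\le T_0:=C\log n$ with probability at least $1-n^{-9}$. Integrate \eqref{eq:vc} over the level sets, and apply the Cauchy--Schwarz inequality on $[1/n,T_0]$:
\begin{align*}
\int\psi\,d(\mu_n-\mu_0)&\le2\int_0^{T_0}\Big(\sqrt{\tau_k\,\mu_0(|\psi|>t)}+\tau_k\Big)dt\\
&\lesssim\Big(\tau_k\log n\int\psi^2d\mu_0\Big)^{1/2}+\tau_k\log n .
\end{align*}
Since $\psi\ge-\log2$, we have $\psi\le e^\psi-1-c\psi^2$, so $\int\psi\,d\mu_0\le-c\int\psi^2d\mu_0$. Adding the two bounds gives $R_n\lesssim n\tau_k\log n\lesssim k\log^2n$.
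\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:response}]
\emph{Step 1: regularity.} The estimator depends continuously on the sample in total variation \cite{BS21}, so $W_i$ is continuous. For distinct observations, the vector $(\hphi(X_l))_l$ is the unique maximizer, over a semialgebraic set, of a function built from arithmetic operations and the exponential. Hence this vector, $W_i$ and the set of indices of the knots are definable functions of $X_i$ in the real exponential field, which is o-minimal \cite{Wil96}. By the monotonicity theorem \cite{vdD98}, finitely many points divide the line into intervals on which the knot indices are constant and these functions are $C^1$ and monotone. We work on such an interval, and a dot denotes $d/dX_i$.

\emph{Step 2: the derivative.} If $X_i$ is an extreme observation, then $W_i$ is locally constant and $\Delta_i=\hf(X_i)\geq0$. Suppose that it is not. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\hmu)$, let $\Pi$ be the orthogonal projection onto $\cS$, and write $\one_{>x}$ for the indicator of $(x,\infty)$. Since $\langle\dot\hphi,1\rangle=0$, we have $\Delta_i=\langle\dot\hphi,\one_{>X_i}\rangle$.

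For $u\in\cS$, define its derivative at an interior knot by $u'(t_j)=s_ju'(t_j-)+(1-s_j)u'(t_j+)$, with $s_j$ as in \eqref{eq:kkt1}. We claim that
\begin{equation}\label{eq:dot}
\langle\dot\hphi,u\rangle=\frac1nu'(X_i)\qquad(u\in\cS).
\end{equation}
A basis of $\cS$ is given by $1$ and $b_l(x)=(t_l-x)_+$ for $1\le l\le N$. If $t_l\ne X_i$, differentiating $\int b_l\,d\hmu=\int b_l\,d\mu_n$ gives \eqref{eq:dot} for $b_l$. If $t_l=X_i$, it gives $\langle\dot\hphi,b_l\rangle+\hF(t_l)=F_n(t_l-)$. This is again \eqref{eq:dot}, because $b_l'(t_l)=-s_l$.

If $X_i$ is not a knot, then $\dot\hphi\in\cS$. If it is a knot, at which the slope of $\hphi$ drops by $\beta>0$, then $\dot\hphi\in\beta\one_{>X_i}+\cS$. Setting $\beta=0$ in the first case, we obtain
\begin{equation}\label{eq:Delta}
\Delta_i=\beta\,\big\|\one_{>X_i}-\Pi\one_{>X_i}\big\|^2+\frac1n(\Pi\one_{>X_i})'(X_i)\ge\frac1n(\Pi\one_{>X_i})'(X_i).
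\end{equation}

\emph{Step 3: the projection of a step.} Let $I_j=[t_{j-1},t_j]$. For $x\in I_j$, let $q_j(x)$ be the slope of $\Pi\one_{>x}$ on $I_j$. Choose $e_j\in\cS$ such that $\langle e_j,u\rangle$ is the slope of $u$ on $I_j$ for every $u\in\cS$. Then $q_j(x)=\int_x^{t_N}e_j\,d\hmu$. The slope of $e_j$ on $I_j$ is $\|e_j\|^2>0$. Hence $q_j$ is a concave function of $\hF(x)$ on $I_j$.

Clearly $q_1(t_0)=q_N(t_N)=0$. Now let $0<j<N$. Among linear splines on $[t_0,t_j]$ with the given knots and value $1$ at $t_j$, let $u_-$ have the least squared norm $A_-$. Define $u_+$ and $A_+$ in the same way on $[t_j,t_N]$. We have $u_-(t_{j-1})\le0$: otherwise, setting the values at $t_0,\dots,t_{j-1}$ to zero would reduce the norm. Likewise $u_+(t_{j+1})\le0$.

Optimizing over the value $y$ at $t_j$ shows that $\Pi\one_{>t_j}$ equals $yu_-$ to the left of $t_j$ and $1-(1-y)u_+$ to the right, with $y=A_+/(A_-+A_+)$. Therefore
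\begin{equation}\label{eq:slopes}
q_j(t_j)\ge\frac y{|I_j|},\qquad q_{j+1}(t_j)\ge\frac{1-y}{|I_{j+1}|}.
\end{equation}
By concavity each $q_j$ is nonnegative on $I_j$, and \eqref{eq:Delta} gives $\Delta_i\ge0$.

\emph{Step 4: the lower bound.} Constants now depend on $\rho$. By reflection, assume $\hmu(I_j)\le\hmu(I_{j+1})$. We have $A_-\le\hmu(I_j)$. An affine function equal to $1$ at one end of an interval has mean square at least $1/4$ there, so $A_+\ge c\,\hmu(I_{j+1})$. Thus $y\ge c$. By \eqref{eq:slopes} and concavity,
\[
q_j(x)\ge c\,\frac{x-t_{j-1}}{|I_j|^2}\qquad(x\in I_j).
\]
Apply \eqref{eq:kkt1} to the spline $\min\{(x-t_{j-1})_+,|I_j|\}$. This gives
\[
\frac1n\sum_{t_{j-1}<X_i<t_j}(X_i-t_{j-1})+\frac{s_j}n|I_j|=\int_{I_j}(x-t_{j-1})\hf(x)\,dx\ge c|I_j|^2\hf(t_j).
\]
Combining the last two displays with \eqref{eq:Delta} yields $\sum_{X_i\in I_j}\Delta_i\ge c\hf(t_j)$, as required.
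\end{proof}

\section{Discussions}\label{sec:discuss}

\subsection{Risk and model size}

Proposition~\ref{prop:stein} turns the reasoning behind \eqref{eq:conj} into a theorem on the line: each knot contributes a fixed amount to the sensitivity of the fit, and the total sensitivity is controlled by the likelihood ratio. No comparable inequality holds in the plane. For the uniform density on a triangle the expected log-likelihood ratio is polylogarithmic \cite{FGKS21}, while the number of pieces is polynomial. The additional pieces are forced by exact optimality, although they are not needed for accuracy. This also has a computational meaning. For a planar Gaussian sample, any algorithm that lists the pieces of the exact NPMLE has output size at least $n^{1/3+c}$, so a representation with $O(n^{1/3})$ pieces must come from an approximate or penalized fit.

\subsection{Further open problems}

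\paragraph{The exponent.}
Does $\log N_n/\log n$ converge for a Gaussian sample in the plane, and is the limit less than one? We do not know whether $N_n=o(n)$. For $d=3$, a value $c>1/14$ in Theorem~\ref{thm:multi}(b) would contradict \eqref{eq:conj}, but our constants are far from this.

\paragraph{Higher dimensions.}
The proof of Theorem~\ref{thm:poisson} uses $d\le3$ only in Step 4 of Lemma~\ref{lem:grid}. There the base of a cap is at most two-dimensional, which makes the entropy integral of the test functions finite. For $d\ge4$ one would have to select caps whose bases are simple as well.

\paragraph{Sharp adaptation on the line.}
For uniform data, Theorem~\ref{thm:uni} gives $\E N_n=O(\log^2n)$, while the Grenander estimator has order $\log n$ pieces \cite{GL93}. It would be interesting to know whether the log-concave NPMLE also has order $\log n$ pieces, and whether their number is asymptotically normal.

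\begin{thebibliography}{vdVW96}

\bibitem[BBL05]{BBL05}
S.~Boucheron, O.~Bousquet, and G.~Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM: Probability and Statistics}, 9:323--375, 2005.

\bibitem[BL88]{BL88}
I.~B\'ar\'any and D.~G. Larman. Convex bodies, economic cap coverings, random polytopes. \emph{Mathematika}, 35:274--291, 1988.

\bibitem[Bob96]{Bob96}
S.~Bobkov. Extremal properties of half-spaces for log-concave distributions. \emph{The Annals of Probability}, 24:35--48, 1996.

\bibitem[BRW09]{BRW09}
F.~Balabdaoui, K.~Rufibach, and J.~A. Wellner. Limit distribution theory for maximum likelihood estimation of a log-concave density. \emph{The Annals of Statistics}, 37:1299--1331, 2009.

\bibitem[BS21]{BS21}
R.~F. Barber and R.~J. Samworth. Local continuity of log-concave projection, with applications to estimation under model misspecification. \emph{Bernoulli}, 27:2437--2472, 2021.

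\bibitem[CKS00]{CKS00}
E.~Cs\'aki, D.~Khoshnevisan, and Z.~Shi. Boundary crossings and the distribution function of the maximum of Brownian sheet. \emph{Stochastic Processes and their Applications}, 90:1--18, 2000.

\bibitem[CS10]{CS10}
M.~Cule and R.~Samworth. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electronic Journal of Statistics}, 4:254--270, 2010.

\bibitem[CSS10]{CSS10}
M.~Cule, R.~Samworth, and M.~Stewart. Maximum likelihood estimation of a multi-dimensional log-concave density. \emph{Journal of the Royal Statistical Society, Series B}, 72:545--607, 2010.

\bibitem[DR09]{DR09}
L.~D\"umbgen and K.~Rufibach. Maximum likelihood estimation of a log-concave density and its distribution function: basic properties and uniform consistency. \emph{Bernoulli}, 15:40--68, 2009.

\bibitem[DW16]{DW16}
C.~R. Doss and J.~A. Wellner. Global rates of convergence of the MLEs of log-concave and $s$-concave densities. \emph{The Annals of Statistics}, 44:954--981, 2016.

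\bibitem[Dwy88]{Dwy88}
R.~A. Dwyer. On the convex hull of random points in a polytope. \emph{Journal of Applied Probability}, 25:688--699, 1988.

\bibitem[FGKS21]{FGKS21}
O.~Y. Feng, A.~Guntuboyina, A.~K.~H. Kim, and R.~J. Samworth. Adaptation in multivariate log-concave density estimation. \emph{The Annals of Statistics}, 49:129--153, 2021.

\bibitem[GL93]{GL93}
P.~Groeneboom and H.~P. Lopuha\"a. Isotonic estimators of monotone densities and distribution functions: basic facts. \emph{Statistica Neerlandica}, 47:175--183, 1993.

\bibitem[HSW26]{HSW26}
Y.~Han, Y.~Shen, and Y.~Wu. Self-regularization and structural adaptation of NPMLE for Gaussian mixture models in all dimensions. arXiv:2610.40566, 2026.

\bibitem[Jia26]{Jia26}
H.~Jiang. Polylogarithmic sparsity of randomly reweighted NPMLEs for Gaussian mixtures. arXiv:2610.01088, 2026.

\bibitem[KGS18]{KGS18}
A.~K.~H. Kim, A.~Guntuboyina, and R.~J. Samworth. Adaptation in log-concave density estimation. \emph{The Annals of Statistics}, 46:2279--2306, 2018.

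\bibitem[KS16]{KS16}
A.~K.~H. Kim and R.~J. Samworth. Global rates of convergence in log-concave density estimation. \emph{The Annals of Statistics}, 44:2756--2779, 2016.

\bibitem[MW00]{MW00}
M.~Meyer and M.~Woodroofe. On the degrees of freedom in shape-restricted regression. \emph{The Annals of Statistics}, 28:1083--1104, 2000.

\bibitem[PW20]{PW20}
Y.~Polyanskiy and Y.~Wu. Self-regularizing property of nonparametric maximum likelihood estimator in mixture models. arXiv:2008.08244, 2020.

\bibitem[PWM07]{PWM07}
J.~K. Pal, M.~Woodroofe, and M.~Meyer. Estimating a Polya frequency function$_2$. \emph{IMS Lecture Notes--Monograph Series}, 54:239--249, 2007.

\bibitem[RSU19]{RSU19}
E.~Robeva, B.~Sturmfels, and C.~Uhler. Geometry of log-concave density estimation. \emph{Discrete \& Computational Geometry}, 61:136--160, 2019.

\bibitem[vdD98]{vdD98}
L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

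\bibitem[vdG00]{vdG00}
S.~van de Geer. \emph{Empirical Processes in M-Estimation}. Cambridge University Press, 2000.

\bibitem[vdVW96]{vdVW96}
A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem[Wil96]{Wil96}
A.~J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{Journal of the American Mathematical Society}, 9:1051--1094, 1996.

\bibitem[Wu00]{Wu00}
L.~Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probability Theory and Related Fields}, 118:427--438, 2000.

\end{thebibliography}

\end{document}
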